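# Elliptic asymptotics of $q$-discrete Painlevé equations, uniformly up to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $q$-P$_{\rm I}$ and $q$-P$_{\rm III}$ as $q\to1$ with $|q|>1$. For almost all complex initial values, we prove that one modulated elliptic function approximates the solution with error $O(|q-1|)$ for every $n\ge0$. Its energy and phase are given by action integrals. The estimate holds at poles and persists through the degeneration of the initial value space at infinity.

## 1. Introduction

The general solutions of the Painlevé equations are described at infinity by elliptic functions with slowly varying energy. For $q$-discrete Painlevé equations, published descriptions of this kind cover only short stretches of an orbit. We give one that covers the whole forward orbit.

We consider

$$q\text{-P}_{\rm I}:\quad w_{n+1}w_nw_{n-1}=1-\frac1{\xi_nw_n},\tag{1.1}$$

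$$q\text{-P}_{\rm III}:\quad w_{n+1}w_{n-1}=\frac{cd\,(w_n-a\xi_n)(w_n-b\xi_n)}{(w_n-c)(w_n-d)},\tag{1.2}$$

where $\xi_n=\xi_0q^n$. Joshi and Liu [10] identified the elliptic leading behaviour of these equations. They also calculated, formally, the change of the energy over one approximate period, which is a bounded number of steps. We determine both the energy and the phase for all $n\geq 0$ at once.

The main difficulty lies beyond the usual averaging range $n=O(|q-1|^{-1})$. There $\xi_n$ is large and the initial value space degenerates. For $q$-P$_{\rm III}$ one period also tends to infinity, and the energy approaches its limit only at the rate $1/(n|q-1|)$.

### 1.1. Main result

Write $q=e^\epsilon$, where $\epsilon=he^{i\theta}$, $h>0$ and $|\theta|<\pi/2$. Put
$$t_n=q^{-1/2}/\xi_n=t(nh),\qquad t(s)=t_0\exp(-se^{i\theta}).$$
We fix $t_0\ne0$ and $\theta$, and let $h\to0$. Solutions are continued through singular values by the usual blow-ups, so $w_n\in\mathbb P^1$.

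In (1.2) we assume $abcd\ne0$, $a\ne b$ and $c\ne d$. We rescale $w$ and $\xi$ so that $ab=cd=1$, and set $A=a+b$, $B=c+d$. The energies are

$$H_{\rm I}=xy+\frac1x+\frac1y-\frac t{xy},$$
$$H_{\rm III}=txy+\frac1{txy}-Bt(x+y)-A\Big(\frac1x+\frac1y\Big)+t\Big(\frac xy+\frac yx\Big).$$

A smooth compactified curve $H=E$ carries the holomorphic differential
$$\varpi=\frac{dy}{xyH_x}=-\frac{dx}{xyH_y}.$$
Let $z=\int\varpi$, measured from a point where $x=y$, and write $x=W(z;E,t)$. Let $\gamma_1,\gamma_2$ be a homology basis whose periods $\omega_1,\omega_2$ have ratio $\tau=\omega_2/\omega_1$ in the upper half-plane. The *actions* are

$$J_j=\oint_{\gamma_j}\log x\,\frac{dy}y,\qquad dJ_j=\oint_{\gamma_j}(dE-H_t\,dt)\,\varpi .\tag{1.3}$$

They are defined up to constants and integer multiples of $2\pi i\log t$.

Let $Z(z)$ be an odd meromorphic function with $Z'$ elliptic and with the following simple poles.

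* For $q$-P$_{\rm I}$: residue $-\frac12$ at $(t,0)$ and $(0,t)$, and residue $-1$ at $(0,\infty)$ and $(\infty,0)$.
* For $q$-P$_{\rm III}$: residue $\frac12$ at $(0,a/t)$, $(0,b/t)$, $(a/t,0)$ and $(b/t,0)$.

Thus $Z$ is a sum of Weierstrass $\zeta$-functions. The sum of its residues is $\kappa=-3$ and $\kappa=2$, respectively. The quasi-periods $\eta_j=Z(z+\omega_j)-Z(z)$ satisfy

$$\eta_1\omega_2-\eta_2\omega_1=2\pi i\kappa.\tag{1.4}$$

At $q=1$ the iteration is a translation $z\mapsto z+\rho$. By Lemma 2.1, we can fix the multiples of $2\pi i\log t$ in the actions so that

$$t(\omega_1\partial_tJ_2-\omega_2\partial_tJ_1)=2\pi i\kappa\rho.\tag{1.5}$$

**Definition 1.1.** Put $I_j=\operatorname{Re}(e^{-i\theta}J_j)$. The *Boutroux trajectory* from $E_0$ is the continuous function $\mathcal E(s)$, with $\mathcal E(0)=E_0$, along which both $I_j(\mathcal E(s),t(s))$ are constant. We call $E_0$ *regular* if the trajectory stays on smooth curves for all $s\geq 0$ and has a finite limit $E_\infty$ outside
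$$\Sigma_{\rm I}=\{E:E^3=27\},\qquad \Sigma_{\rm III}=\{2,\,-2,\,-(ac+bd),\,-(ad+bc)\}.$$

The Jacobian of $E\mapsto(I_1,I_2)$ is, up to sign, the area $\mathcal A(E,t)$ of the period parallelogram. So the trajectory exists and is unique while the curve is smooth.

Given constants $\alpha_1,\alpha_2$, define

$$z_n=\frac{\omega_1(\alpha_2-J_2)-\omega_2(\alpha_1-J_1)}{2\pi i\kappa\epsilon},\qquad W_n=W(z_n;\mathcal E(nh),t_n).\tag{1.6}$$

Here the periods and actions are continued along the trajectory and evaluated at $(\mathcal E(nh),t_n)$.

For $(w_0,w_1)\in(\mathbb C^*)^2$, let $E_0=H(w_0,w_1,t_0)$, and let $z^*$ be the coordinate of $(w_0,w_1)$ on its curve. Set

$$\alpha_j^0=J_j(E_0,t_0)+\epsilon\big(\omega_jZ(z^*)-\eta_jz^*\big).\tag{1.7}$$

We write $\chi$ for the chordal distance on $\mathbb P^1$.

**Theorem 1.2 ($q$-P$_{\rm I}$).** *Let $E_0$ be regular and take $\alpha_j=\alpha_j^0$. There is a constant $C$ such that, for all small $h$ and all $n\ge0$,*
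$$\chi(w_n,W_n)\le Ch,$$
$$|H(w_n,w_{n+1},t_n)-\mathcal E(nh)|\le Ch\big(1+|w_n|^{-1}+|w_{n+1}|^{-1}\big).\tag{1.8}$$
*The three limits $\lim_{k\to\infty}w_{3k+j}$ exist in $\mathbb P^1$ and lie within $Ch$ of $\lim_{k\to\infty}W_{3k+j}$.*

**Theorem 1.3 ($q$-P$_{\rm III}$).** *Let $E_0$ be regular. For all small $h$ there are constants $\alpha_j=\alpha_j^0+O(h^2)$ such that, for all $n\ge0$, the bound (1.8) holds and*
$$\chi(\beta w_n,\beta W_n)\le Ch\qquad\text{whenever } |t_n/t_0|\le\beta\le1 .$$
*Here $C$ is independent of $h$, $n$ and $\beta$. Moreover, $E_\infty$ is real, $-2<E_\infty<2$, and $\mathcal E(s)=E_\infty+O(1/s)$.*

In particular, the relative error is $O(h)$ throughout the range $1\lesssim|w_n|\lesssim|\xi_n|$. In both theorems the constants are locally uniform in $(w_0,w_1,t_0,\theta)$.

**Proposition 1.4.** *For either equation, and for every $t_0$ and $\theta$, the regular energies form an open set whose complement has measure zero.*

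### 1.2. Background

Elliptic asymptotics originate with Boutroux [2]. Joshi and Kruskal [9] obtained the modulation by averaging, and isomonodromy methods give the phase as well [12, 16]. Two ideas are borrowed here from that continuous theory: the constancy of the real parts of the actions, and the expression of the phase through the actions (see also [5]). Averaging was applied to the additive first discrete Painlevé equation in [7, 17].

The closest work is that of Joshi and Liu [10] and of Holroyd [4]. Holroyd treats $q$-P$_{\rm II}$. He bounds the change of energy for $n|q-1|\ll1$, away from poles, and expresses its change over a near-period through complete elliptic integrals.

For fixed $q$, the behaviour at infinity has been studied for $q$-P$_{\rm I}$ in [8, 11]. For $q$-P$_{\rm VI}$, which contains $q$-P$_{\rm III}$, see [6, 13, 14]. Our estimates are uniform in both limits, $q\to1$ and $n\to\infty$.

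We use Sakai's initial value spaces [15] and the elliptic fibrations of their autonomous limits [3].

### 1.3. Outline of the paper

Section 2 constructs approximate first integrals near smooth curves and proves Theorem 1.2. Section 3 extends them across the nodal curves at $\xi=\infty$ and proves Theorem 1.3. Proposition 1.4 is proved in Appendix A.

## 2. The first $q$-discrete Painlevé equation

The numbered lemmas and the proposition of this section are stated so that they also apply to $q$-P$_{\rm III}$.

### 2.1. Leading-order analysis

Put $r=e^{\epsilon/2}$ and $P_n=(w_n,w_{n+1},t_n)$. Then $P_{n+1}=F(P_n)$, where
$$F(x,y,t)=(y,\bar y,t/q),\qquad x\bar yy^2=y-t/r.$$
Over a small disc in $\epsilon$, glue the following charts along $(x,y)\in(\mathbb C^*)^2$ to form a manifold $\mathcal X$:

1. $(x,y,u)\in\mathbb C^3$, with $t=x/r+ry-uxy$;
2. $(x,v,t)$, with $y=(vx-1/q)/x^2$ and $vx\ne1/q$;
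3. $(v',y,t)$, with $x=(v'y-q)/y^2$ and $v'y\ne q$.

The function $t$ is a submersion, including at $t=0$. The map $F$ is holomorphic, as the following formulas show.

* On chart 1, $\bar y=(uy/r-1/q)/y^2$. Near $y=0$ the image lies in chart 2, with $\bar v=u/r$. Elsewhere it lies in chart 1, with $\bar u=r/y+xy/r$.
* On chart 2, $\bar y=x(m-tx^2/r)/m^2$, where $m=vx-1/q$. At $x=0$ we have $y\bar y^2=-q$, so the image lies in chart 3.
* On chart 3, $\bar y=(y-t/r)/(v'y-q)$ and $\bar u=v'/r$.

At $t=0$ we have $F^3=\mathrm{id}$.

Let $\partial_\epsilon$ denote the derivative at $\epsilon=0$ in any local coordinate system in which $t$ does not depend on $\epsilon$. We shall use four properties.

**(P1)** The involution $\iota(x,y,t,\epsilon)=(y,x,t,-\epsilon)$ acts on $\mathcal X$, and $\iota F\iota=F^{-1}$.

**(P2)** On $\{\epsilon=0\}$, the map $(H,t)$ is holomorphic and proper, with the curves $H=E$ as fibres. On a smooth fibre, $F$ is a translation and $\iota$ is $z\mapsto-z$.

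**(P3)** Locally, $H$ is a holomorphic function plus $O(\epsilon)/x+O(\epsilon)/y$, and $\partial_\epsilon H+Z$ is holomorphic.

**(P4)** The differential $-tH_t\varpi$ has simple poles $z^{(k)}$ with integer residues $r_k$, and $\sum r_kz^{(k)}\equiv\kappa\rho$ modulo periods.

Property (P1) is immediate. For (P2), note that the lines added to the torus are parametrised by $H$, and that $F$ preserves $H$ and $dx\wedge dy/(xy)=dH\wedge\varpi$. The singular values at $t=0$ form the set $\Sigma_{\rm I}$.

For (P3), the polar parts of $H$ in the three charts are
$$\frac{1-1/r}y+\frac{1-r}x,\qquad\frac{1-1/q}x,\qquad\frac{1-q}y.$$
At $(t,0)$, $(0,t)$, $(0,\infty)$, $(\infty,0)$ we have $\varpi=dy,\,-dx,\,dx,\,-dy$. The residues of $(\partial_\epsilon H)\varpi$ are therefore $\frac12,\frac12,1,1$.

For (P4), the residues are $1$ at $(t,0)$ and $-1$ at $(0,t)$, and the autonomous map sends
$$(t,0)\mapsto(0,\infty)\mapsto(\infty,0)\mapsto(0,t).$$

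**Lemma 2.1.** *The actions can be normalised so that (1.5) holds.*

*Proof.* Integrate $-z\,tH_t\varpi$ around a period parallelogram. This gives
$$t(\omega_1\partial_tJ_2-\omega_2\partial_tJ_1)=2\pi i\sum r_kz^{(k)}.$$
Adding integer multiples of $2\pi i\log t$ to the $J_j$ changes the left side by $2\pi i$ times an arbitrary period. Now use (P4). ∎

Near $t=0$, a cycle can be kept in a compact part of the torus, where $tH_t=O(t)$. Hence $J_j$ is a holomorphic function plus $2\pi ik_j\log t$, with $k_j\in\mathbb Z$. It follows that $\mathcal E'(s)=O(|t|)$ near any point $(E,0)$ with $E\notin\Sigma_{\rm I}$.

### 2.2. Next-to-leading order analysis

Let $D$ be a small polydisc in the $(E,t)$-plane, centred at a smooth fibre, and let $M\subset\{\epsilon=0\}$ be its preimage. A *formal function* is a section of the completion of $\mathcal O_{\mathcal X}$ along $M$. Locally it is a power series in $\epsilon$ with holomorphic coefficients.

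**Lemma 2.2.**

(i) *Every global formal function is a series in $\epsilon$ whose coefficients depend only on $t$.*

(ii) *If $\mathfrak c$ is a 1-cocycle of formal functions, then $\epsilon\mathfrak c$ is a coboundary.*

*The same statements hold around the nodal fibres of Section 3.1, and with $t$ held fixed.*

*Proof.* The map $M\to D$ is proper and flat, and each fibre has $h^0(\mathcal O)=h^1(\mathcal O)=1$. By Grauert's base change theorem [1, §I.8], the zeroth and first direct images of $\mathcal O_M$ are line bundles whose fibres are these cohomology groups. As $D$ is Stein, $H^0(M,\mathcal O)=\mathcal O(D)$, and $H^1(M,\mathcal O)$ is the space of sections of the second bundle.

Let $\delta\in H^1(M,\mathcal O)$ be the obstruction to extending $H$ holomorphically to first order in $\epsilon$. The obstruction for a function $g(H,t)$ is then $g_E\,\delta$.

Suppose that $\delta$ vanished on some fibre. That fibre would carry a meromorphic function with the principal parts of $-\partial_\epsilon H$. Multiplying it by $\varpi$ and summing residues would give $\kappa=0$, since residues at nodes cancel. So $\delta$ generates $H^1(M,\mathcal O)$ over $\mathcal O(D)$.

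Consequently only functions of $t$ extend to first order, and (i) follows by induction on the order.

Also, every class in $H^1(M,\mathcal O)$ is the obstruction of some $g$. Suppose that $\epsilon\mathfrak c$ is cohomologous to $\epsilon^k\mathfrak c'$, with $k\ge1$. Choose $g$ whose obstruction is $\mathfrak c'$ modulo $\epsilon$. Local extensions of $\epsilon^{k-1}g$, together with a cochain of order $\epsilon^k$, then raise $k$ by one. These corrections converge formally, which proves (ii). ∎

**Proposition 2.3.** *There are multivalued formal functions $f_1,f_2$ with the following properties.*

(a) *Continuation along $\gamma_k$ adds $\epsilon(\omega_j\eta_k-\eta_j\omega_k)\in\{0,\pm2\pi i\kappa\epsilon\}$ to $f_j$.*

(b) *In the coordinates $(x,y,t)$,*
$$f_j=J_j(H,t)+\epsilon\big(\omega_jZ(z)-\eta_jz\big)+O(\epsilon^2).$$

(c) *If $F$ is lifted so that $z\mapsto z+\rho$ at $\epsilon=0$, then $f_j\circ F=f_j+O(\epsilon^3)$.*

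*If $D$ meets $t=0$, it is $f_j-2\pi ik_j\log t$ that has holomorphic coefficients.*

*Proof.* Lemma 2.2(ii), applied to constant cocycles, gives functions with the monodromy (a). The involution $\iota$ reverses both the cycles and $\epsilon$. We may therefore replace $f_j$ by $(f_j+f_j\circ\iota)/2$.

Write $f_j=\Phi_j(H,t)+\epsilon g_j+O(\epsilon^2)$. Then $g_j$ is odd in $z$. By (P3), $g_j-Z\,\partial_E\Phi_j$ is entire. It has constant increments along periods, so it is a multiple of $z$.

The conditions (a) are two linear equations for this multiple and for $\partial_E\Phi_j$. Their determinant is nonzero by (1.4), and their solution is $-\eta_j$ and $\omega_j$. Thus $\Phi_j=J_j+e_j(t)$.

The difference $f_j\circ F-f_j$ has no monodromy. By Lemma 2.2(i), it is a series $R_j(t,\epsilon)=\epsilon R_{j1}(t)+\cdots$. Expansion gives
$$R_{j1}=\omega_j\Psi-t\,\partial_t\Phi_j-\eta_j\rho,$$
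where $\Psi$ is independent of $j$. Eliminating $\Psi$ and using (1.4) and (1.5), we find
$$\omega_1(R_{21}+te_2')=\omega_2(R_{11}+te_1').$$
The ratio $\tau$ is not constant in $E$, because the pencil has nodal members (Appendix A). Hence both brackets vanish. After subtracting $e_j$ from $f_j$, we have (b) and $R_j=O(\epsilon^2)$.

Finally, (P1) and $f_j\circ\iota=f_j$ give $R_j(t,-\epsilon)=-R_j(te^\epsilon,\epsilon)$. So the coefficient of $\epsilon^2$ vanishes too. ∎

By (b) and (1.4), in any local coordinates,

$$\partial_\epsilon f_2-\tau\,\partial_\epsilon f_1=2\pi i\kappa\,z/\omega_1.\tag{2.1}$$

We *realise* a formal function by truncating it modulo $\epsilon^3$ on finitely many charts and gluing with a partition of unity. The result is a smooth function near a compact part of $M$, with exactly the prescribed monodromy. It differs from each local truncation by $O(h^3)$, and so do its derivatives at fixed $\epsilon$. From now on $f_j$ denotes such a realisation.

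### 2.3. Evolution of the energy

For a point $P$ near $M$, let $P^\circ\in M$ be obtained by setting $\epsilon=0$ in local coordinates.

**Lemma 2.4.** *Suppose that $(\mathcal E(nh),t_n)$ and $P_n$ lie over a smaller polydisc in $D$. Suppose also that*
$$\operatorname{Re}(e^{-i\theta}\alpha_j)=I_j(\mathcal E(nh),t_n)+O(h),\qquad f_j(P_n)\equiv\alpha_j+O(h^2)\pmod{2\pi i\kappa\epsilon}.$$
*Then $H(P_n^\circ)=\mathcal E(nh)+O(h)$, and $P_n$ is within $O(h)$ of the point $z_n$ on the curve $H=\mathcal E(nh)$.*

*Proof.* Changing $\alpha_j$ by a multiple of $2\pi i\kappa\epsilon$ preserves the hypotheses and changes $z_n$ by a period. So we may assume that $f_j(P_n)=\alpha_j+O(h^2)$ on a branch with $z$ bounded.

Put $E=H(P_n^\circ)$ and $\mathcal E=\mathcal E(nh)$. Then $J_j(E)=\alpha_j+O(h)$, so $I_j(E)-I_j(\mathcal E)=O(h)$. Since $(I_1,I_2)$ are coordinates in $E$, we obtain $E-\mathcal E=O(h)$.

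By (2.1),

$$(\alpha_2-J_2(E))-\tau(E)(\alpha_1-J_1(E))=2\pi i\kappa\epsilon\,\frac{z(P_n^\circ)}{\omega_1(E)}+O(h^2).\tag{2.2}$$

Because $\partial_EJ_2=\tau\,\partial_EJ_1$, the $E$-derivative of the left side is $-\tau_E(\alpha_1-J_1)=O(h)$. Replacing $E$ by $\mathcal E$ on the left therefore costs $O(h^2)$. Hence $z(P_n^\circ)/\omega_1(E)=z_n/\omega_1(\mathcal E)+O(h)$. ∎

*Proof of Theorem 1.2.* The trajectory, together with its endpoint $(E_\infty,0)$, is a compact set of smooth fibres. Cover it by finitely many polydiscs, used on consecutive intervals of $s$. By Proposition 2.3(b), the functions $f_j$ for consecutive polydiscs agree up to $O(h^2)$, and $f_j(P_0)=\alpha_j^0+O(h^2)$.

A bounded interval of $s$ contains $O(1/h)$ steps. By Proposition 2.3(c), $f_j(P_n)$ changes there by $O(h^2)$ modulo $2\pi i\kappa\epsilon$.

On the last, unbounded interval consider $G_j=f_j\circ F^3-f_j$. This function is smooth across $t=0$, and it is $O(h^3)$ together with its derivatives. At $t=0$ we have $F^3=\mathrm{id}$, so the lift of $F^3$ is a deck transformation. Thus $G_j$ is a constant multiple of $\epsilon$ there, and the multiple must be zero. It follows that
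$$G_j=O(h^3|t|).$$
Since $\sum_n|t_n|=O(1/h)$, the total change on this interval is also $O(h^2)$.

These estimates hold while the orbit stays over the polydiscs. By Lemma 2.4, $H(P_n^\circ)$ is then within $O(h)$ of the trajectory, and one step changes it by $O(h)$. By induction the orbit never leaves, so Lemma 2.4 applies for every $n$.

The map $x:\mathcal X\to\mathbb P^1$ is holomorphic, which gives the chordal estimate. Property (P3) gives (1.8).

Finally, $F^3$ moves $P_n$ by $O(|t_n|)$, so $P_{3k+j}$ converges. In (1.6), the logarithms contribute $n(k_2\omega_1-k_1\omega_2)/\kappa$, which is a point of order dividing three. The other terms converge, and hence so does $W_{3k+j}$. ∎

## 3. The third $q$-discrete Painlevé equation

### 3.1. Leading-order analysis

Now $F(x,y,t)=(y,\bar y,t/q)$, where, with $v=ty$,

$$x\bar y=\frac{(v-ar)(v-br)}{(v-ct)(v-dt)}.\tag{3.1}$$

We build $\mathcal X$ from three pieces.

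* To form $\mathcal X_1$, blow up $\{x\in\mathbb C,\ v\in\mathbb P^1\setminus\{0\}\}$ at $(0,ar)$, $(0,br)$, $(c,\infty)$ and $(d,\infty)$. Remove the proper transforms of $x=0$ and $v=\infty$, and let $t\in\mathbb C$.
* The second piece is $\mathcal X_2=\iota\mathcal X_1$.
* The *neck* has coordinates $(X,Y,p)=(1/x,1/y,txy)\in\mathbb C^2\times\mathbb C^*$, so that $t=pXY$.

For $t\ne0$ the slices are Sakai's initial value spaces with the anticanonical divisor removed, and $F$ is an isomorphism between them [15]. The slice $t=0$ has two components $S_k$, each meeting $\mathcal X_k$. In the neck, $S_1=\{Y=0\}$ and $S_2=\{X=0\}$. They cross along the $p$-line $\Gamma$.

The map $F$ is holomorphic near $t=0$ and exchanges $S_1$ and $S_2$. On $\mathcal X_1$, (3.1) is an elementary transformation resolved by the blow-ups. On $\mathcal X_2$ the same holds for

$$(tx)(\bar t\bar y)=\frac{(1-ty/(ar))(1-ty/(br))}{(y-c)(y-d)}.\tag{3.2}$$

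Near $\Gamma$,

$$(\bar X,\bar Y,\bar p)=\Big(Y,\frac{p^2\mu X}q,\frac1{p\mu}\Big),\qquad \mu=\frac{(1-cY)(1-dY)}{(1-pX/(ar))(1-pX/(br))}.\tag{3.3}$$

Properties (P1) and (P2) hold for $t\neq 0$ as before. To check (P3), write $H=\Lambda(y)/x+\cdots$ near $x=0$, and let $y_*\in\{a/t,b/t\}$ be a zero of $\Lambda$. The blown-up point is $y=ry_*$, so the polar part of $\partial_\epsilon H$ is $y_*\Lambda'(y_*)/(2x)$. Since $\varpi=-dx/(y_*\Lambda'(y_*))$ there, the residue is $-\frac12$. The points on $y=0$ are treated by symmetry, and $H$ is holomorphic at the other four blow-ups.

For (P4), the residues of $-tH_t\varpi$ are $1$ at the two points on $x=0$ and $-1$ at the two points on $y=0$. The autonomous map sends $(a/t,0)$ to $(0,b/t)$ and $(b/t,0)$ to $(0,a/t)$, so the sum is $2\rho$.

In the neck,

$$H=p+1/p-(A+Bp)(X+Y)+p(X^2+Y^2).\tag{3.4}$$

On $S_1$, the energy is
$$K(x,v)=xv-Bv+\frac{(v-a)(v-b)}{xv}.$$
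The curve $K=E$ is a quadratic in $v$, with discriminant $(E^2-4)x^2+(2AE+4B)x+A^2-4$. This in turn has discriminant $16(E+ac+bd)(E+ad+bc)$.

So for $E=2\cosh\sigma\notin\Sigma_{\rm III}$, the fibre at $t=\epsilon=0$ consists of two smooth rational curves. They meet at two nodes $Q_\pm\in\Gamma$, where $p=e^{\pm\sigma}$. The map $(H,t)$ is proper near this fibre, and the nearby fibres with $t\ne0$ are smooth. We work near such a fibre, and write $U_k$ for a neighbourhood of its $k$-th component.

The dynamics on $t=0$ can be solved exactly for $\epsilon\neq 0$. Define $\sigma_k$ on $S_k$, close to $\sigma$, by
$$2\cosh\sigma_1=K(x,ty/r),\qquad 2\cosh\sigma_2=K(y,rtx).$$
At $t=0$, the maps (3.1) and (3.2) exchange the two roots of $K=\text{const}$ in its first and second argument, respectively. On $\Gamma$ near $Q_\pm$ we have $p=re^{\pm\sigma_1}=e^{\pm\sigma_2}/r$. Hence

$$\sigma_2\circ F=\sigma_1,\qquad\sigma_1\circ F=\sigma_2,\qquad\sigma_2-\sigma_1=\pm\epsilon\ \text{ on $\Gamma$ near }Q_\pm.\tag{3.5}$$

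The level curves of $\sigma_k$ are rational. Choose a coordinate $\zeta_k$ on them, holomorphic in $(\sigma_k,\epsilon)$, with its zero and pole on $\Gamma$. Let $\zeta_1$ vanish near $Q_+$ and $\zeta_2$ near $Q_-$.

The map $F^2$ preserves each level curve and fixes $\Gamma$. By (3.3), along $\Gamma$ it multiplies $X$ by $p^2/q$ and $Y$ by $1/(p^2q)$. Therefore

$$\zeta_k\circ F^2=e^{2\sigma_k}\zeta_k\quad\text{on }S_k.\tag{3.6}$$

We extend $\zeta_k$ locally off $S_k$. Near a node we take the extension to be a unit times $X^{\pm1}$ for $k=1$, and a unit times $Y^{\pm1}$ for $k=2$.

### 3.2. Next-to-leading order analysis

We fix the branch $\log t=\log t_0-se^{i\theta}$.

**Lemma 3.1.** *There are formal functions $\phi_k$ on $U_k$ such that*
$$\phi_2-\phi_1=\pm\epsilon\ \text{ near }Q_\pm,\qquad\phi_k|_{S_k}=\sigma_k,\qquad\phi_{3-k}\circ F=\phi_k.$$
*There is also an $F$-invariant formal function $\psi$, defined modulo $2\pi i\epsilon$ for $t\neq0$, which on $U_k$ has the local form*

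$$\psi=\phi_k\log t+\epsilon\log\zeta_k+\pi im\log t+g.\tag{3.7}$$

*Here $m\in\mathbb Z$, the coefficients of $g$ are holomorphic, and $g|_{S_k}$ depends only on $(\sigma_k,\epsilon)$.*

*Proof.* Lemma 2.2(ii) gives $\phi_1,\phi_2$ with the stated differences. By (3.5), the functions $\phi_k-\sigma_k$ patch together on $t=0$. By Lemma 2.2(i) they equal a constant series, which we subtract.

The functions $\phi_{3-k}\circ F-\phi_k$ also patch together. They form a series in $(t,\epsilon)$ divisible by $t\epsilon$. Any such series can be written as $e(te^{-\epsilon},\epsilon)-e(t,\epsilon)$ with $e$ divisible by $t$. Indeed, $e^{-\epsilon t\partial_t}-1=-\epsilon t\partial_t(1+O(\epsilon))$, and $t\partial_t$ is invertible on functions vanishing at $t=0$. Subtracting $e$ gives the required invariance.

Next consider the local functions $\phi_k\log t+\epsilon\log\zeta_k$. On overlaps they differ by $\epsilon$ times the logarithm of a unit. For two charts with the same $k$, the unit equals $1$ on $S_k$, and we take its principal logarithm. For different $k$, the unit is $t^{\pm1}\zeta_2/\zeta_1$ near $Q_\pm$, and we fix one logarithm at each node.

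These logarithms form a cocycle. Lemma 2.2(ii) therefore gives a function $\psi$ of the form (3.7), with $m=0$. The local functions $g$ agree on $S_k$, so they are constant on the compact level curves of $\sigma_k$.

Since $\zeta_{3-k}\circ F/\zeta_k$ is a unit, $\psi\circ F-\psi$ has holomorphic coefficients. It has no monodromy, because $F$ acts trivially on the homology of the smooth fibres. So it is a series $R(t,\epsilon)$, divisible by $\epsilon$. On $S_k$, (3.6) gives

$$\psi\circ F^2-\psi\equiv-2\epsilon\sigma_k+\epsilon\log e^{2\sigma_k}\equiv0\pmod{2\pi i\epsilon}.\tag{3.8}$$

Thus $R(0,\epsilon)=\pi im\epsilon$ for an integer $m$. Adding $\pi im\log t$ to $\psi$ removes this term. The rest of $R$ is divisible by $t\epsilon$ and is removed as above. ∎

We now compare these functions with those of Proposition 2.3. Formulas (1.5)–(1.7) are unchanged by a change of oriented homology basis. Choose $\gamma_1$ to be the vanishing cycle along which $\psi$ gains $2\pi i\epsilon$, and choose $\gamma_2$ so that $\psi$ has no monodromy along it.

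Let $\phi$ be the multivalued continuation of $\phi_1$. Modulo $2\epsilon$, it equals $\phi_1$ on $U_1$ and $\phi_2+\epsilon$ on $U_2$. Hence $\phi+\log t$ is $F$-invariant modulo $2\epsilon$.

The function $2\psi$ has the monodromy of $f_2$, and $2\pi i(\phi+\log t)$ has that of $\pm f_1$. By Lemma 2.2(i), the corresponding differences depend only on $(t,\epsilon)$. Differentiating the leading terms in $E$ gives $\tau=\pm\log t/(\pi i)+O(1)$, so the sign is $+$.

Each difference $e$ satisfies
$$e(te^{-\epsilon},\epsilon)-e(t,\epsilon)\in4\pi i\epsilon\mathbb Z+O(\epsilon^3).$$
Modulo $\epsilon^2$, it is therefore an affine function of $\epsilon$ plus an integer multiple of $4\pi i\log t$. We add these terms to $2\pi i(\phi+\log t)$ and $2\psi$, and call the results $\tilde f_1$ and $\tilde f_2$. They satisfy Proposition 2.3(a) and (b), and they are $F$-invariant modulo $4\pi i\epsilon$.

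In particular, up to constants and integer multiples of $2\pi i\log t$,

$$J_1=2\pi i\phi_0,\qquad J_2=2\phi_0\log t+G.\tag{3.9}$$

Here $\phi_0(E,t)$ and $G(E,t)$ are holomorphic at $t=0$, and $\phi_0(E,0)=\sigma$. Consequently $\tau-\log t/(\pi i)$ is holomorphic at $t=0$.

**Lemma 3.2.** *If a trajectory eventually stays in a compact subset of $\mathbb C\setminus\Sigma_{\rm III}$, then $\mathcal E(s)=2\cos\nu+O(1/s)$. Here $\nu\cos\theta$ is the constant value of $\operatorname{Im}(e^{-i\theta}\phi_0)$.*

*Proof.* Constancy of $I_1$ gives $\phi_0=i\nu+\lambda(s)e^{i\theta}$, with $\nu$ and $\lambda$ real. By (3.9), constancy of $I_2$ reads
$$-2s\lambda\cos\theta+\operatorname{Re}\big(e^{-i\theta}(2\phi_0\log t_0+G)\big)=\text{const}.$$
Differentiation gives

$$\lambda'=-\frac{\lambda+O(|t|)}{s+O(1)},\tag{3.10}$$

and hence $\lambda=O(1/s)$. ∎

### 3.3. Evolution of the energy

An error of $O(h^3)$ at each step cannot be summed over an infinite orbit. We therefore choose realisations that retain the exact identities on $t=0$.

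Realise the $\phi_k$ so that $\phi_2-\phi_1=\pm\epsilon$ and $\phi_k|_{S_k}=\sigma_k$ hold exactly. For this it suffices to choose the local truncations with these restrictions.

Realise $\psi$ separately on $U_1$ and $U_2$, obtaining $\psi_1$ and $\psi_2$. In (3.7), use the realised $\phi_k$, and choose truncations of $g$ that all restrict on $S_k$ to one function of $(\sigma_k,\epsilon)$.

Say that a point is on *side 1* if $|y|\ge|x|$, and on *side 2* otherwise. On side $k$, its distance from $S_k$ is $O(|t|^{1/2})$, and we evaluate $\tilde f_1,\tilde f_2$ using $\phi_k,\psi_k$.

**Proposition 3.3.** *Suppose that $P_n$ stays in a small fixed neighbourhood of the nodal fibre for $n_1\le n\le n_2$, where $n_2\leq\infty$. Then there are $\alpha_1,\alpha_2$ such that, modulo $4\pi i\epsilon$,*
$$\tilde f_1(P_n)\equiv\alpha_1+O(h^2|t_n|^{1/2}),\qquad\tilde f_2(P_n)\equiv\alpha_2+O(h^2).$$
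*The implied constants do not depend on $n_1$ or $n_2$.*

*Proof.* The function $\phi_{3-k}\circ F-\phi_k$ is $O(h^3)$ together with its derivatives, and it vanishes on $S_k$. By (3.8), the same is true, modulo $2\pi i\epsilon$, of
$$\psi_k\circ F^2-\psi_k-(\phi_k\circ F^2-\phi_k)\log t.$$
So on side $k$,

$$\phi_{3-k}\circ F-\phi_k=O(h^3|t|^{1/2}),\qquad\psi_k\circ F^2-\psi_k\equiv O(h^3|t|^{1/2}|\log t|).\tag{3.11}$$

Summing the first estimate from $n$ to $n_2$ proves the claim for $\tilde f_1$.

A single step changes $\tilde f_2$ by $O(h^3)$ modulo $4\pi i\epsilon$, so it is enough to treat $n\equiv n_1\pmod 2$. The errors in the second estimate of (3.11) have sum $O(h^2)$. It remains to bound the jumps $\psi_2-\psi_1$ incurred when $P_n$ and $P_{n+2}$ are on different sides. There may be infinitely many of these.

Let $k_n$ be the side of $P_n$. By (3.11), there is a constant $\phi_*$ such that
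$$\phi_{k_n}(P_n)=\phi_*+l_n\epsilon+O(h^2|t_n|^{1/2}).$$
The integer $l_n$ starts at $0$ and changes, by $\pm1$, exactly when the side changes. Since $\phi_k$ is bounded, $l_n=O(1/h)$.

By (3.3), a change of side occurs only where $|X|\asymp|Y|\asymp|t|^{1/2}$, that is, within $O(|t|^{1/2})$ of $\Gamma$. A passage between $l$ and $l+1$, in either direction, takes place at the node determined by the parity of $l$. Its position on $\Gamma$ is determined by $l$ up to $O(|t_n|^{1/2})$.

Near each node, $\psi_2-\psi_1$ is, modulo $2\pi i\epsilon$, a smooth function that is $O(h^3)$ together with its derivatives. The jump is therefore
$$\pm R_l+O(h^3|t_n|^{1/2}),$$
where $R_l=O(h^3)$ depends only on $l$ and the sign is the direction of passage.

Opposite passages cancel, leaving $O(1/h)$ terms $R_l$. Their sum is $O(h^2)$, as is the sum of the remainders. ∎

*Proof of Theorem 1.3.* Lemma 3.2 gives the assertions about $E_\infty$.

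Choose $S$ so large that, for $s\ge S$, the trajectory lies over a small polydisc around $(E_\infty,0)$. On $[0,S]$ the argument of Section 2.3 applies with the constants $\alpha_j^0$. At $s=S$ the functions $\tilde f_j$ and $f_j$ agree up to $O(h^2)$. So we may take $\alpha_j=\alpha_j^0+O(h^2)$ in Proposition 3.3. This alters $z_n$ on $[0,S]$ by only $O(h)$.

For $s=nh\ge S$ we repeat the proof of Lemma 2.4, keeping track of $\log t$. Use the branches (3.7) with $\operatorname{Im}\log\zeta_k$ bounded, and put $E=H(P_n^\circ)$. Since $\log\zeta_k=O(s)$ on side $k$,
$$J_1(E)=\alpha_1+O(h),\qquad J_2(E)=\alpha_2+O(hs).$$
Let $\Delta=\phi_0(E,t_n)-\phi_0(\mathcal E(s),t_n)$. By (3.9),
$$\operatorname{Im}(e^{-i\theta}\Delta)=O(h),\qquad -2s\operatorname{Re}\Delta+O(|\Delta|)=O(hs).$$
As $\cos\theta>0$ and $S$ is large, this gives $\Delta=O(h)$. The induction of Section 2.3 now shows that the orbit never leaves the neighbourhood. We can therefore take $n_2=\infty$.

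For the phase, observe that the terms $\phi_k\log t$ cancel in $\tilde f_2-\tau\tilde f_1$. What remains is the sum of $2\epsilon\log\zeta_k$, a function smooth across $t=0$, and a function of $t$ that is affine in $\epsilon$. Its second-order Taylor remainder in $\epsilon$ is thus $O(h^2)$, uniformly in $t$.

The errors in Proposition 3.3 contribute $O(h^2)+O(h^2|\tau||t|^{1/2})=O(h^2)$. So (2.2) holds uniformly. Since $\tau_E$ is bounded, we conclude as before that
$$\frac{z(P_n^\circ)}{\omega_1(E)}=\frac{z_n}{\omega_1(\mathcal E(s))}+O(h).$$

By (2.1) and (3.7), $2\pi iz/\omega_1$ equals $\log\zeta_k$, plus a holomorphic function, plus a function of $t$. Together with (3.4), this shows that the change of coordinates
$$(\log X,p)\mapsto(z/\omega_1,H)$$
is locally bi-Lipschitz near the nodes, uniformly in $t$. Hence $w_n/W_n=1+O(h)$ near the nodes.

Away from the nodes, $(z/\omega_1,H)$ are uniformly nondegenerate coordinates by compactness. There $x$ is holomorphic on $\mathcal X_1$, and $1/(tx)$ is holomorphic on $\mathcal X_2$. These three cases give the chordal estimate for the whole range of $\beta$. Finally, (1.8) follows from (P3). ∎

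## 4. Conclusion

For almost all initial values, formula (1.6) describes the solutions of both equations on the whole forward orbit, with error $O(|q-1|)$. For $q$-P$_{\rm I}$ it connects the initial values to the limiting three-periodic sequence. For $q$-P$_{\rm III}$ it shows that the normalised energy approaches the real interval $(-2,2)$, even when the parameters and the solution are complex.

Two limitations remain. We do not describe solutions whose initial energy lies in the exceptional null set. Also, for $q$-P$_{\rm III}$, the constants $\alpha_j$ are expressed through the initial values only up to $O(h^2)$. This gives the energy for all $n$, but the phase for arbitrarily large $n$ requires their exact values.

## Appendix A. Proof of Proposition 1.4

**Openness.** A trajectory that comes close to $E_\infty$ at a late time stays close to it. For $q$-P$_{\rm I}$ this follows from $\mathcal E'=O(|t|)$, and for $q$-P$_{\rm III}$ from (3.10). So regularity is an open condition on $(E_0,t_0,\theta)$. The same finite cover then serves for all nearby trajectories, which gives the local uniformity stated in Section 1.1.

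**Singular fibres.** For $t\ne0$, the singular points of the curves are the critical points of $H$ in $(\mathbb C^*)^2$. We check that they are nondegenerate for all but finitely many $t$.

For $q$-P$_{\rm I}$, they satisfy $x=y$ and $x^4-x+t=0$. They are nondegenerate unless $4x^3=1$.

For $q$-P$_{\rm III}$, put $T=t(x+y)$. Then
$$H=p+1/p-BT-AT/p+T^2/p-2t.$$
As a function of $(T,p)$, this has two nondegenerate critical points, given by $2T=A+Bp$ and $(B^2-4)p^2=A^2-4$. Each lies on the diagonal $T^2=4tp$ for at most one $t\ne0$.

A critical point on the diagonal is degenerate only in that event, or at a multiple root of
$$x^2(x-c)(x-d)-(x-a/t)(x-b/t).$$
For small $t$ these roots are asymptotic to $i^kt^{-1/2}$ and are distinct, so the claim follows.

Call $t$ *special* if a critical point is degenerate or two distinct branches of critical values meet. There are finitely many special values.

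For other $t$, the action of a vanishing cycle $\gamma$ is holomorphic across the critical value. Its differential (1.3) vanishes along that value, up to multiples of $2\pi i\,dt/t$, because $dE=H_t\,dt$ at the node. So $I_\gamma$ is constant along the path of the node.

The actions have countably many branches, and the nodes trace countably many arcs. We discard those $E_0$ at which some $I_\gamma$, with $\gamma\neq0$, takes one of the resulting countably many values. They lie on a countable union of real-analytic curves. For the remaining $E_0$, the level set of $I_\gamma$ through the trajectory never reaches such a node with vanishing cycle $\gamma$.

**Boundedness.** Put $\varrho=1$ for $q$-P$_{\rm I}$ and $\varrho=|t|^{-1/2}$ for $q$-P$_{\rm III}$. Then $H$ is bounded on $\varrho/2\le|x|,|y|\le2\varrho$, uniformly for $|t|\le|t_0|$.

For large $E$, Rouché's theorem gives exactly one point of the curve with $|y|<\varrho$ above each $x$ in this annulus. The circle $|x|=\varrho$ thus lifts to a cycle $\gamma_1$. Taking residues in $y$ shows that its action is $2\pi iL$, where $L=\log E+O(1/E)$ is the mean of $\log(E-H)$ over $|x|=|y|=\varrho$.

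On the lifted annulus, $|\varpi|\asymp|dx/(xE)|$. Comparing its area with $\mathcal A=|\omega_1|^2\operatorname{Im}\tau$ gives a uniform positive lower bound for $\operatorname{Im}\tau$.

Consider an excursion of the trajectory into $\operatorname{Re}L>\log R$. We treat two cases: a bounded interval of $s$, with $R$ beyond all singular values; and $[S,\infty)$, with $R$ fixed and $S$ large.

Constancy of $I_1$ gives $L=L^\flat+\lambda(s)e^{i\theta}$, where $L^\flat$ is constant, $\operatorname{Re}L^\flat=\log R$ and $\lambda\geq0$. The segment from $L^\flat$ to $L$ contains no singular value. In the second case, the monodromy around such a value would fix $\gamma_1$. The Picard–Lefschetz formula would then make $\gamma_1$ a vanishing cycle, which we have excluded. Therefore
$$2\pi\int_0^{\lambda(s)}\operatorname{Im}\tau\,d\lambda=I_2(L^\flat,s)-I_2(\mathcal E(s),s).$$

The last term is constant. The increase of $I_2(L^\flat,s)$ during the excursion is bounded above, uniformly over all excursions. On a bounded interval this follows from compactness. On $[S,\infty)$, for $q$-P$_{\rm I}$, its $s$-derivative is $O(|t|)$. For $q$-P$_{\rm III}$ we have $L=\phi_0$, and (3.9) gives the derivative $-2\log R+O(|t|)$. Hence $\lambda$ is bounded, and so is the trajectory.

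**Termination.** A bounded trajectory that stops at a finite time converges to a singular value. By the exclusion above, this can happen only at a special $t$.

The flow preserves the measure $|dI_1\wedge dI_2|=\mathcal A\,d^2E$. The measure of a disc is proportional to the volume of its preimage under $H$, for the volume form $|dx\wedge dy/(xy)|^2$. By (P2), this volume tends to zero with the radius, locally uniformly in $t$. So the trajectories that converge to a given point at a given time form a null set.

For $q$-P$_{\rm I}$ this argument also applies at $t=0$. A trajectory with an accumulation point outside $\Sigma_{\rm I}$ converges to it, since $\mathcal E'=O(|t|)$ there. Any other trajectory converges to a point of $\Sigma_{\rm I}$. This completes the proof for $q$-P$_{\rm I}$.

**The endpoint for $q$-P$_{\rm III}$.** Consider trajectories in a fixed disc $|E|\le R$. For $E=2\cosh\sigma$, let $\mathfrak d(E)$ be the distance from $\operatorname{Im}(e^{-i\theta}\sigma)$ to the discrete set of values it takes over $\Sigma_{\rm III}$.

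Suppose that $\mathfrak d(E)\ge|t|^{1/8}$, so that $|\sinh\sigma|\gtrsim|t|^{1/8}$. By (3.4), the circle $|x|=|t|^{-1/2}$ lifts to a cycle on which $\log p=\sigma+O(|t|^{3/8})$. Up to sign and the usual ambiguity, its action is
$$\oint\log p\,\frac{dx}x=2\pi i\sigma+O(|t|^{3/8}).$$

So if $\mathfrak d(\mathcal E(s))\ge2|t(s)|^{1/8}$ at one sufficiently late time, conservation of this action's invariant keeps $\mathfrak d$ bounded away from zero afterwards. Lemma 3.2 then shows that $E_0$ is regular.

Every remaining trajectory lies, for all large $s$, in
$$\mathcal G_s=\{|E|\le R:\ \mathfrak d(E)<2|t|^{1/8}\}.$$
This set has Lebesgue measure $O(|t|^{1/8})$. It suffices to show that $\int_{\mathcal G_s}\mathcal A\,d^2E\to0$.

We have $\varpi=\pm dx/\sqrt{\mathcal Q}$, where
$$\mathcal Q=(Btx^2+Ex+A)^2-4(x-c)(x-d)(tx-a)(tx-b).$$
The invariant $g_2$ and the discriminant $\mathcal D$ of $\mathcal Q$ are nonzero polynomials in $(E,t)$, and $g_2(E,0)=(E^2-4)^2/12$.

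On the modular fundamental domain, $\mathcal A|g_2|^{1/2}=O(\operatorname{Im}\tau)$ and $\operatorname{Im}\tau=O(\log(2+|j|))$. Hence
$$\mathcal A\le C|g_2|^{-1/2}\big(1+\log^+|\mathcal D|^{-1}\big).$$
For small $t$, the polynomial $g_2$ has two zeros near each of $\pm2$ and no others in the disc. The first factor is therefore bounded in $L^{3/2}$. Dividing $\mathcal D$ by the largest possible power of $t$ shows that the second factor is $O(s)$ in $L^6$.

Hölder's inequality now gives
$$\int_{\mathcal G_s}\mathcal A\,d^2E=O\big(s|t|^{1/48}\big)\to0.$$
Taking a countable union over $R$ completes the proof. ∎
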